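\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\topc}{top}
\DeclareMathOperator{\lcm}{lcm}

\title{Braid-conforming networks of sublogarithmic depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

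\begin{abstract}
We show that the maximum of $n$ numbers is computed by a ReLU network with $O(\sqrt{\log n})$ hidden layers whose neurons are all linear on the cones of the braid fan. This rules out a logarithmic depth lower bound for such networks. Geometrically, the simplex is a Minkowski difference of two polytopes obtained from points by $O(\sqrt{\log n})$ rounds of pairwise convex hulls and Minkowski sums, without ever leaving the deformation cone of the permutahedron.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

The \defn{braid fan} is the fan cut out in~$\R^n$ by the hyperplanes $x_i = x_j$ for $0 \le i < j \le n$, where~$x_0 := 0$. A \defn{conforming function} may be seen as
(i)~a function that is linear on each cone of this fan,
(ii)~a difference of the support functions of two deformed permutahedra~\cite{Postnikov}, or
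(iii)~the Lov\'asz extension of a set function~\cite{Lovasz}.
These functions thus form the linear span of the deformation cone of the permutahedron. The basic example is the support function of the simplex,
\[
M_n(x) := \max(0, x_1, \dots, x_n).
\]

This function is also the standard test case for the depth of ReLU networks. A tournament computes it with $\lceil \log(n+1) \rceil$ hidden layers~\cite{ABMM}, where logarithms are in base~$2$. C.~Hertrich, A.~Basu, M.~Di Summa and M.~Skutella conjectured that this is optimal~\cite{HBDS}. They verified the case $n = 4$ for \defn{braid-conforming networks}, in which all neurons, and not only the output, respect the braid fan. The conjecture holds for integer weights~\cite{HHL}, and a logarithmic lower bound holds for rational weights whose denominators avoid a fixed prime~\cite{AHM}. For unrestricted networks, it was disproved in~\cite{BBHSY}. After further progress in~\cite{Ruess}, it is now known that two hidden layers always suffice~\cite{BHRSY}, see also~\cite{Zimmermann}.

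These shallow networks create breakpoints outside the braid arrangement, which later cancel. This cannot be avoided: M.~Grillo, C.~Hertrich and G.~Loho proved that a braid-conforming network computing~$M_n$ has $\Omega(\log\log n)$ hidden layers~\cite{GHL}. They also computed the maximum of seven numbers by a conforming network with a layer of ternary maxima followed by a layer of binary maxima. Iterating such an identity only changes the base of the logarithm. To our knowledge, the best upper bound for braid-conforming networks has remained of order~$\log n$, and it was open whether the logarithmic lower bound predicted in~\cite{HBDS} holds for them, even up to a constant factor. We show that it does not.

\begin{theorem*}[Corollary~\ref{coro:main}]
Every conforming function on~$\R^n$, and in particular~$M_n$, is computed by a braid-conforming ReLU network with $O(\sqrt{\log n})$ hidden layers.
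\end{theorem*}

We do not reach the lower bound of~\cite{GHL}, so the exact order of the depth remains open for arbitrary weights. We do determine it when the denominators of the weights avoid a prime~$p$, in a wide range of~$p$. Here $\Zp$ is the ring of fractions whose denominator is not divisible by~$p$.

\begin{theorem*}[Corollary~\ref{coro:sharp}]
For any prime $p \le 2^{\sqrt{\log (n+1)}}$, the least number of hidden layers of a braid-conforming ReLU network with weights in~$\Zp$ computing~$M_n$ is $\Theta \big( \log(n+1) / \log p \big)$, with absolute implied constants.
\end{theorem*}

We record a function by its heights on the rays of the fan. Such heights, and the wall-crossing forms in them, are also used by A.~Padrol, V.~Pilaud and G.~Poullot for the deformation cones of nestohedra~\cite{PPP}. For the braid fan these forms are second differences. Their iterates detect the \defn{degree} of the heights, which is the quantity bounded in~\cite{GHL}. A layer of the tournament multiplies the degree by~$2$. We construct a conforming layer that raises it from~$k$ to~$k \cdot 2^{\Omega(\sqrt{\log k})}$.

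The neurons of this layer have heights $w \cdot (f-f')$, where $w$ is a positive weight and $f, f'$ are increasing Boolean functions. Rectifying such a neuron produces the quotient $wff' = (wf)(wf')/w$, whose degree may exceed that of its numerator. In Section~\ref{sec:amplifiers}, we use a linear code to obtain a degree ratio slightly above~$2$ with a weight of degree~$1$. In Section~\ref{sec:composition}, we place copies of this example on the edges of an expander. This improves any given ratio by a constant factor, and can be repeated.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Geometric preliminaries}
\label{sec:preliminaries}

We recall how conforming functions and networks translate into set functions. This translation, including Lemma~\ref{lem:rectifier} and the filtration by degree, is that of~\cite{GHL} up to notation.

\subsection{Braid fan and heights}

Let $V := \{0, 1, \dots, n\}$ with $n \ge 1$. The convention $x_0 = 0$ identifies~$\R^n$ with the quotient of~$\R^V$ by the constant vectors. For $A \subseteq V$, let $e_A$ be the class of the characteristic vector of~$A$, so that $e_\varnothing = e_V = 0$. Each ordering $v_0, \dots, v_n$ of~$V$ defines a \defn{chamber} $x_{v_0} \ge \dots \ge x_{v_n}$ of the braid fan. A point of this chamber is the non-negative combination
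\begin{equation}
\label{eq:chamber}
x = \sum_{i = 1}^n (x_{v_{i-1}} - x_{v_i}) \, e_{A_i}
\qquad\text{where } A_i := \{v_0, \dots, v_{i-1}\}.
\end{equation}
The \defn{height function} of a conforming function~$F$ is the set function $h(A) := F(e_A)$. As the fan is simplicial, $F \mapsto h$ is a linear bijection from the conforming functions to the set functions on~$V$ with $h(\varnothing) = h(V) = 0$.

A \defn{deformed permutahedron} is a polytope whose support function is conforming. The corresponding height functions are those for which the \defn{wall-crossing forms}
\begin{equation}
\label{eq:wall}
h(A \cup \{u\}) + h(A \cup \{v\}) - h(A \cup \{u,v\}) - h(A)
\end{equation}
are non-negative for all $A \subseteq V$ and distinct $u, v \in V \smallsetminus A$, see~\cite{Postnikov, PPP}.

\begin{lemma}
\label{lem:rectifier}
Let $F$ be a conforming function with height function~$h$. If $h(A) \, h(B) \ge 0$ for all $A \subseteq B \subseteq V$, then $\max(0,F)$ is conforming, with height function~$\max(0,h)$.
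\end{lemma}

\begin{proof}
The sets~$A_i$ in~\eqref{eq:chamber} form a chain, so their heights are all non-negative or all non-positive. Hence on each chamber, $\max(0,F)$ coincides with~$F$ or with~$0$.
\end{proof}

\subsection{Degree}

We identify the subsets of a finite set~$U$ with the points $z \in \{0,1\}^U$, and write $z_S := \prod_{u \in S} z_u$. Every set function~$h$ on~$U$ has a unique expansion $h = \sum_{S \subseteq U} c_S \, z_S$, whose coefficients are integer combinations of the values of~$h$. The \defn{degree}~$\deg(h)$ is the largest~$|S|$ with~$c_S \ne 0$, and the \defn{top coefficient} is
\[
\topc(h) := c_U = \sum_{A \subseteq U} (-1)^{|U \smallsetminus A|} \, h(A).
\]
We have $\deg(hh') \le \deg(h) + \deg(h')$, and top coefficients multiply for functions on disjoint sets of variables. A set function is \defn{Boolean} if its values lie in~$\{0,1\}$, and \defn{increasing} if $h(A) \le h(B)$ whenever~$A \subseteq B$.

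For $k \ge 2$, a height function has degree at most~$k$ if and only if, for all~$u \ne v$, the wall-crossing form~\eqref{eq:wall} has degree at most~$k-2$ as a function of~$A$.

\begin{example}
\label{exm:heights}
The height function of~$M_n$ is $1 - z_0 - \prod_{v \in V} (1-z_v)$, of degree~$n+1$. For $v \in S \subseteq V$, the function
\[
F_{S,v}(x) := x_v - \min_{u \in S} x_u
\]
is conforming and non-negative, with height function~$z_v - z_S$.
\end{example}

\subsection{Conforming networks}

A \defn{ReLU network} with $\ell$ hidden layers is a sequence of finite families of functions on~$\R^n$, called the \defn{layers} $0, 1, \dots, \ell$. Layer~$0$ consists of $x_1, \dots, x_n$. Each function, or \defn{neuron}, of layer~$i \ge 1$ has the form $\max(0,G)$, where $G$ is a linear combination of the functions of layer~$i-1$ plus a constant. The network \defn{computes} the functions obtained in the same way as~$G$ from layer~$\ell$. The coefficients of all these combinations are the \defn{weights}. The network is \defn{braid-conforming} if all its neurons are affine on each chamber.

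In our networks all constant terms are zero, and both $G$ and $\max(0,G)$ are conforming. As in~\cite{HBDS, GHL}, the number of neurons is unrestricted.

We fix a prime~$p$ throughout the paper. A reader interested only in the first theorem can assume that $p$ is as large as needed, and read ``not divisible by~$p$'' as ``non-zero''.

\begin{definition}
A family of conforming functions \defn{generates degree~$k$} if its $\Zp$-linear span contains all conforming functions whose height function has values in~$\Zp$ and degree at most~$k$.
\end{definition}

\begin{lemma}
\label{lem:generators}
For $k \ge 2$, the functions $F_{S,v}$ with $v \in S$ and $2 \le |S| \le k$ generate degree~$k$. In particular, the first layer formed by the neurons $\max(0, x_v - x_u)$ for $u \ne v$ in~$V$ generates degree~$2$.
\end{lemma}

\begin{proof}
Subtracting multiples of the functions $z_v - z_S$, we reduce to a height function $\sum_v c_v z_v$ with $\sum_v c_v = 0$. It is a $\Zp$-combination of the functions $z_v - z_u = (z_v - z_u z_v) - (z_u - z_u z_v)$. Finally, $F_{\{u,v\},v} = \max(0, x_v - x_u)$.
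\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Amplifiers}
\label{sec:amplifiers}

In this section, we reduce the construction of a layer to that of a single triple of set functions. We then build the basic family of such triples, which will be composed in Section~\ref{sec:composition}.

\subsection{From amplifiers to layers}

\begin{definition}
Let $k > 0$ be a real number and $N \ge 1$ an integer. A \defn{$(k,N)$-amplifier} is a triple $(w,f,f')$ of set functions in $N$ variables such that
\begin{itemize}
\item $w$ has positive integer values, while $f$ and $f'$ are Boolean and increasing,
\item $\deg(wf) \le k$ and $\deg(wf') \le k$,
\item the integer $\topc(wff')$ is not divisible by~$p$.
\end{itemize}
\end{definition}

\begin{example}
\label{exm:amplifiers}
The triple $(1, z_1, z_2)$ is a $(1,2)$-amplifier, and corresponds to the tournament.

For a less obvious example, let $w := 2-y$ and $f := (1-y) f_0 + y f_1$, where
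\[
f_0 := z_1z_2 + z_1z_3 - z_1z_2z_3
\qquad\text{and}\qquad
f_1 := z_1z_2 + z_1z_3 + z_2z_3 - 2z_1z_2z_3.
\]
Then $f$ is Boolean and increasing, and $wf = 2f_0 + y(f_1 - 2f_0)$ has degree~$3$. Let $f'$ be the same function of~$y$ and of three new variables $z'_1, z'_2, z'_3$. Then $\topc(wff') = 4-2 = 2$, so we get a $(3,7)$-amplifier when $p \ne 2$. This is the jump from $3$ to $7$ discovered in~\cite{GHL}.
\end{example}

\begin{lemma}
\label{lem:operations}
If there is a $(k,N)$-amplifier, then there is
\begin{enumerate}
\item[(i)] a $(k,N')$-amplifier for any $1 \le N' \le N$,
\item[(ii)] a $(qk, qN)$-amplifier for any integer $q \ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any variable~$z_u$, we have $\topc(h) = \topc(h|_{z_u = 1}) - \topc(h|_{z_u = 0})$. We can thus fix~$z_u$ so that $\topc(wff')$ is still not divisible by~$p$. The other conditions are preserved, and~(i) follows by induction.

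For~(ii), replace each variable by a product of $q$ new variables. This multiplies all degrees by~$q$ and preserves top coefficients.
\end{proof}

\begin{proposition}
\label{prop:layer}
Assume that the last layer of a braid-conforming network generates degree~$k \ge 2$, and that there is a $(k,N)$-amplifier. Then one can append a layer of conforming neurons, with weights in~$\Zp$, which generates degree~$N$.
\end{proposition}

\begin{proof}
Consider $S \subseteq V$ with $k < |S| \le N$. By Lemma~\ref{lem:operations}\,(i), there is a $(k,|S|)$-amplifier $(w,f,f')$ in the variables~$(z_v)_{v \in S}$. We regard
\[
g_S := w \cdot (f - f')
\]
as a set function on~$V$. It has integer values and degree at most~$k$.

As $\deg(wff') = |S| > k$, neither $f$ nor $f'$ is constant. Being Boolean and increasing, both take the value~$0$ at~$\varnothing$ and the value~$1$ at~$V$. Therefore, $g_S$ is the height function of a conforming function~$G_S$, which is a $\Zp$-combination of the last layer.

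If $g_S(A) > 0$ and $A \subseteq B$, then $f(B) = f(A) = 1$, so that $g_S(B) \ge 0$. Similarly, $g_S(A) < 0$ implies $g_S(B) \le 0$. By Lemma~\ref{lem:rectifier}, the neuron $\max(0,G_S)$ is conforming, with height function
\[
\max(0, g_S) = wf - wff'.
\]
This function only involves monomials $z_R$ with $R \subseteq S$. Its coefficient on~$z_S$ is $-\topc(wff')$, which is invertible in~$\Zp$.

The new layer consists of all these neurons, together with the neurons $\max(0,F_{S,v}) = F_{S,v}$ for $v \in S$ and $2 \le |S| \le k$. Take a height function with values in~$\Zp$ and degree at most~$N$. Using the neurons of the first kind, we eliminate its monomials of degree larger than~$k$, by decreasing degree. What remains is a combination of the neurons of the second kind by Lemma~\ref{lem:generators}.
\end{proof}

\subsection{Amplifiers with a weight of degree one}

In the second triple of Example~\ref{exm:amplifiers}, the coefficient of $z_1z_2z_3$ in~$f$ is proportional to~$1/w$. This denominator disappears in~$wf$, but survives in~$wff'$. We now reproduce this effect with $r$ variables in place of the single variable~$y$, while keeping a weight of degree~$1$.

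\begin{proposition}
\label{prop:basic}
For any integer $r \ge 2$ with $r+1 < p$, there is a $(20r+1, 41r)$-amplifier $(\omega, f, f')$ such that $\deg(\omega) = 1$.
\end{proposition}

The proof combines two classical devices: encoding a bit by a pair of complementary bits to obtain monotonicity, and hiding a value in the syndrome of a linear code as in~\cite{OzarowWyner}. The code comes from the Gilbert--Varshamov argument.

\begin{lemma}
\label{lem:code}
There is a $4r \times 10r$ matrix~$H$ over~$\F_2$ such that $H^T \alpha$ has more than $r$ non-zero entries for every non-zero $\alpha \in \F_2^{4r}$.
\end{lemma}

\begin{proof}
For a uniformly random~$H$ and any $\alpha \ne 0$, the vector $H^T\alpha$ is uniform in~$\F_2^{10r}$. The probability of failure is thus at most $2^{4r} \cdot 2^{-10r} \sum_{i \le r} \binom{10r}{i} \le (10e/64)^r < 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
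Let $L := \lcm(1, \dots, r+1)$. By the bound $\lcm(1, \dots, s) < 3^s$ of~\cite{Hanson}, we have $L \le 2^{4r}$. For $y \in \{0,1\}^r$, define
\[
\omega(y) := 1 + y_1 + \dots + y_r
\qquad\text{and}\qquad
t(y) := L - L/\omega(y).
\]
The function~$t$ is increasing, with integer values between $0$ and~$2^{4r}$. Moreover, $\omega t = L(\omega - 1)$ has degree~$1$.

Fix a matrix~$H$ as in Lemma~\ref{lem:code} and a bijection $\iota : \F_2^{4r} \to \{0, \dots, 2^{4r}-1\}$. For $a, b \in \{0,1\}^{10r}$ and $y \in \{0,1\}^r$, define
\[
f(a,b,y) :=
\begin{cases}
1 & \text{if } a_i = b_i = 1 \text{ for some } i, \\
1 & \text{if } a_i \ne b_i \text{ for all } i, \text{ and } \iota(Ha) < t(y), \\
0 & \text{otherwise.}
\end{cases}
\]
Let $f' := f(a',b',y)$, where $a', b' \in \{0,1\}^{10r}$ are new variables. There are $41r$ variables in total, and we have three properties to check.

\medskip\noindent\textsc{Monotonicity.}
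The first case of the definition is preserved when any variable increases. The second case is preserved when $y$ increases, and turns into the first case when an entry of~$a$ or~$b$ increases. Hence $f$ is increasing.

\medskip\noindent\textsc{Degree.}
For $\alpha \in \F_2^{4r}$, let $I_\alpha$ be the support of~$H^T\alpha$, and set
\[
\chi_\alpha(a,b) := \prod_{i \in I_\alpha} (b_i - a_i) \prod_{i \notin I_\alpha} (a_i + b_i - 2a_ib_i)
\qquad\text{and}\qquad
c_\alpha(y) := 2^{-4r} \sum_{\iota(\xi) < t(y)} (-1)^{\alpha \cdot \xi},
\]
where $\xi$ ranges over~$\F_2^{4r}$. The function~$\chi_\alpha$ vanishes if $a_i = b_i$ for some~$i$, and equals $(-1)^{\alpha \cdot Ha}$ otherwise. Fourier inversion on~$\F_2^{4r}$ therefore gives
\begin{equation}
\label{eq:expansion}
f = \Big( 1 - \prod_{i = 1}^{10r} (1 - a_ib_i) \Big) + 2^{-4r} \, t(y) \, \chi_0(a,b) + \sum_{\alpha \ne 0} c_\alpha(y) \, \chi_\alpha(a,b).
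\end{equation}
Multiply this identity by~$\omega$. The first two terms then have degree at most $20r+1$, because $\omega$ and~$\omega t$ have degree~$1$. For $\alpha \ne 0$, we have $\deg(\chi_\alpha) = 20r - |I_\alpha| < 19r$, while $\deg(\omega c_\alpha) \le r$ since $\omega c_\alpha$ only depends on~$y$. Hence $\deg(\omega f) \le 20r+1$, and the same holds for~$\omega f'$.

\medskip\noindent\textsc{Top coefficient.}
By~\eqref{eq:expansion}, the coefficient of the monomial $\prod_i a_ib_i$ in~$f$ is the following function of~$y$:
\[
\tau := -1 + 2^{6r} \, t = (B-1) - B/\omega
\qquad\text{where } B := 2^{6r} L.
\]
Thus $\topc(\omega f f')$ is the top coefficient, in the variables~$y$, of
\[
\omega \tau^2 = (B-1)^2 \omega - 2B(B-1) + B^2/\omega.
\]
As $r \ge 2$, only the last term contributes. Using $\frac{1}{i+1} = \int_0^1 s^i \, ds$, we obtain
\[
\topc(\omega f f') = B^2 \sum_{i = 0}^r \frac{(-1)^{r-i}}{i+1} \binom{r}{i} = (-1)^r \, \frac{2^{12r} L^2}{r+1}.
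\]
This is a non-zero integer whose prime factors are all at most $r+1 < p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Composition of amplifiers and depth of conforming networks}
\label{sec:composition}

The ratio $N/k$ in Proposition~\ref{prop:basic} is smaller than the ratio $7/3$ of Example~\ref{exm:amplifiers}. What matters instead is how the degree grows from~$\omega$ to~$\omega f f'$. The weight alone costs almost nothing, one Boolean factor costs about $20/41$ of the number of variables, and both together cost all of them. We exploit this on a graph in which every small set of vertices contains exactly one endpoint of many edges.

\subsection{Composition along an expander}

Attaching copies of a small gadget to a graph is familiar from coding theory~\cite{Tanner}. We use the following graphs.

\begin{theorem}[\cite{MSS}]
\label{thm:Ramanujan}
For any $d \ge 3$ and any even $m \ge 2$, there is a $d$-regular bipartite multigraph on $m$ vertices whose second largest adjacency eigenvalue is at most~$2\sqrt{d-1}$.
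\end{theorem}

\begin{corollary}
\label{coro:expander}
For any even $m \ge 2$, there is a loopless $10$-regular multigraph on $m$ vertices in which every set~$S$ of at most $m/2$ vertices spans at most $4|S|$ edges.
\end{corollary}

\begin{proof}
Take $d = 10$ in Theorem~\ref{thm:Ramanujan}, so that $2\sqrt{d-1} = 6$. Twice the number of edges spanned by~$S$ is the value of the adjacency quadratic form at the characteristic vector of~$S$. Splitting this vector into its constant part and the orthogonal part, we bound this value by
\[
10 \, \frac{|S|^2}{m} + 6 \Big( |S| - \frac{|S|^2}{m} \Big) \le 8 |S|. \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:composition}
Assume that there is a $(k,m)$-amplifier with $m$ even and $k \le m/2$. Then for any integer $r \ge 2$ with $r+1 < p$, there is a $(5m + 204rk, \; 205rm)$-amplifier.
\end{proposition}

\begin{proof}
Let $(w,f,f')$ be a $(k,m)$-amplifier in the variables~$(z_u)_{u \in U}$. Choose a multigraph on~$U$ as in Corollary~\ref{coro:expander}, and let $E$ be the set of its $5m$ edges. For each $e \in E$ with endpoints $u$ and~$v$, take a copy $(\omega_e, f_{e,u}, f_{e,v})$ of the amplifier of Proposition~\ref{prop:basic} on its own set of $41r$ variables. This gives $205rm$ new variables. Define
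\[
\phi_u := \prod_{e \ni u} f_{e,u}
\qquad\text{and}\qquad
\phi := (\phi_u)_{u \in U},
\]
so that $\phi$ is an increasing map with values in~$\{0,1\}^U$. For a set function~$h$ on~$U$, let
\[
T(h) := (h \circ \phi) \cdot \prod_{e \in E} \omega_e .
\]
We claim that $\big( T(w), f \circ \phi, f' \circ \phi \big)$ is the desired amplifier. Its weight has positive integer values, and its other two functions are Boolean and increasing. The three products to examine are $T(wf)$, $T(wf')$ and~$T(wff')$. The map~$T$ is linear, and sends a monomial to
\begin{equation}
\label{eq:monomial}
T(z_S) = \prod_{e \in E} \Big( \omega_e \prod_{u \in e \cap S} f_{e,u} \Big).
\end{equation}
The factor of an edge~$e$ has degree at most $1$, $20r+1$ or~$41r$, according to whether $e$ has $0$, $1$ or $2$ endpoints in~$S$.

\medskip\noindent\textsc{Degree.}
We bound the degree of~\eqref{eq:monomial} by counting $1$ for each edge, $20r$ for each incidence between an edge and a vertex of~$S$, and an additional~$r$ for each edge spanned by~$S$. For $|S| \le k \le m/2$, Corollary~\ref{coro:expander} yields
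\[
\deg T(z_S) \le 5m + 20r \cdot 10|S| + r \cdot 4|S| \le 5m + 204rk.
\]
By linearity, the same bound holds for $T(wf)$ and~$T(wf')$.

\medskip\noindent\textsc{Top coefficient.}
The factors in~\eqref{eq:monomial} involve disjoint sets of variables, so their top coefficients multiply. If $S \ne U$, then some edge has an endpoint outside~$S$. Its factor has degree less than~$41r$, so that $\topc T(z_S) = 0$. Consequently,
\[
\topc T(wff') = \topc(wff') \prod_{e = uv \in E} \topc(\omega_e f_{e,u} f_{e,v}),
\]
and none of these factors is divisible by~$p$.
\end{proof}

\subsection{Iterated composition}

We now iterate Proposition~\ref{prop:composition}. Set $\gamma := 410/409$ and $c := (\log \gamma)/5$, so that $0 < c < 1$.

\begin{proposition}
\label{prop:growth}
For any integer $k \ge 2$, there is a $(k,N)$-amplifier with
\[
N \ge k \cdot 2^{c\mu}
\qquad\text{where } \mu := \min \big( \sqrt{\log k}, \, \log p \big).
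\]
\end{proposition}

\begin{proof}
Let $j := \lfloor \mu/5 \rfloor$, and define for $i \ge 0$
\[
\theta_i := \gamma^{-i}/2,
\qquad
r_i := \lceil 20 \gamma^i \rceil,
\qquad
m_0 := 2,
\qquad
m_{i+1} := 205 \, r_i \, m_i.
\]
All $m_i$ are even, and $r_i \le 21 \cdot 2^i$. For $i < j$, we thus have $r_i + 1 \le 22 \cdot 2^{j-1} < 2^{5j} \le p$.

We show by induction that there is a $(\theta_i m_i, m_i)$-amplifier for all $i \le j$. For $i = 0$, take $(1, z_1, z_2)$. For the induction step, apply Proposition~\ref{prop:composition} with $r = r_i$, which is allowed as $\theta_i \le 1/2$. Since $r_i \theta_i \ge 10$, the resulting degree bound is
\[
5m_i + 204 \, r_i \theta_i m_i \le \frac{409}{2} \, r_i \theta_i m_i = \theta_{i+1} m_{i+1}.
\]

Next, we have $m_j \le k$. This is clear if $j = 0$. Otherwise, as $205 \cdot 21 < 2^{13}$,
\[
\log m_j \le 1 + 13j + j(j-1)/2 \le 25j^2 \le \mu^2 \le \log k.
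\]
Hence $k/(\theta_j m_j) \ge 2$, so its integer part~$q$ is at least $\frac{2}{3} k/(\theta_j m_j)$. By Lemma~\ref{lem:operations}\,(ii), there is a $(k,N)$-amplifier with
\[
N = q \, m_j \ge \tfrac{4}{3} \gamma^j k \ge \gamma^{j+1} k \ge \gamma^{\mu/5} k = k \cdot 2^{c\mu}. \qedhere
\]
\end{proof}

\subsection{Depth of conforming networks}

We can now prove our main result. Its implied constant depends neither on~$n$ nor on~$p$.

\begin{theorem}
\label{thm:main}
Every conforming function on~$\R^n$ with heights in~$\Zp$ is computed by a braid-conforming ReLU network with weights in~$\Zp$ and
\[
O \Big( \sqrt{\log(n+1)} + \frac{\log(n+1)}{\log p} \Big)
\]
hidden layers.
\end{theorem}

\begin{proof}
Start with the first layer of Lemma~\ref{lem:generators}, and append layers using Propositions~\ref{prop:layer} and~\ref{prop:growth}. Layer~$\ell$ then generates some degree~$k_\ell$, where the numbers $s_\ell := \log k_\ell$ satisfy
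\[
s_1 = 1
\qquad\text{and}\qquad
s_{\ell+1} \ge s_\ell + c \min \big( \sqrt{s_\ell}, \, \log p \big).
\]
We claim that the increasing function $\Phi(s) := 3\sqrt{s} + s/\log p$ satisfies $\Phi(s_{\ell+1}) \ge \Phi(s_\ell) + c$. If the minimum is~$\log p$, then the second summand of~$\Phi$ increases by at least~$c$. Otherwise the first one does, because $s + c\sqrt{s} \ge (\sqrt{s} + c/3)^2$ for~$s \ge 1$.

It follows that $k_\ell \ge n+1$ as soon as $\ell \ge 1 + \Phi(\log(n+1))/c$. This concludes the proof, since every set function on~$V$ has degree at most~$n+1$.
\end{proof}

\begin{corollary}
\label{coro:main}
Every conforming function on~$\R^n$, and in particular~$M_n$, is computed by a braid-conforming ReLU network with $O(\sqrt{\log n})$ hidden layers.
\end{corollary}

\begin{proof}
Choose $p > n$. The hidden layers built in the proof of Theorem~\ref{thm:main} do not depend on the function to compute, and the functions with integer heights span all conforming functions over~$\R$.
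\end{proof}

For smaller primes, Theorem~\ref{thm:main} matches the following lower bound of G.~Averkov, C.~Hojny and M.~Merkert, which does not assume that the network is conforming.

\begin{theorem}[\cite{AHM}]
\label{thm:AHM}
A ReLU network computing~$M_n$ whose weights are rational numbers with denominators not divisible by the prime~$p$ has at least $\log(n+1)/\log p$ hidden layers.
\end{theorem}

\begin{corollary}
\label{coro:sharp}
For any prime $p \le 2^{\sqrt{\log (n+1)}}$, the least number of hidden layers of a braid-conforming ReLU network with weights in~$\Zp$ computing~$M_n$ is $\Theta \big( \log(n+1) / \log p \big)$.
\end{corollary}

\begin{proof}
The heights of~$M_n$ are integers, and the assumption on~$p$ means that $\sqrt{\log(n+1)} \le \log(n+1)/\log p$. Combine Theorems~\ref{thm:main} and~\ref{thm:AHM}.
\end{proof}

\begin{remark}
The square root in Corollary~\ref{coro:main} comes from the term~$5m$ in Proposition~\ref{prop:composition}, which is the degree of the product of all weights~$\omega_e$. It forces $r_i$ to grow geometrically, so that $j$ compositions achieve a ratio $2^{\Theta(j)}$ with $2^{\Theta(j^2)}$ variables. If there were $(k, \lceil k^{1+\varepsilon} \rceil)$-amplifiers for some fixed $\varepsilon > 0$ and all large~$k$, with the top coefficient only required to be non-zero, then the argument of Proposition~\ref{prop:layer} would match the $\Omega(\log\log n)$ bound of~\cite{GHL}. We do not know whether they exist.
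\end{remark}

\subsection{Building the simplex inside the deformation cone}

We finally translate Corollary~\ref{coro:main} to polytopes, using the correspondence between networks and Minkowski differences of~\cite{HBDS}. Let $\cD_0$ be the set of points of~$\R^n$. Let $\cD_{\ell+1}$ be the set of finite Minkowski sums of polytopes $\conv(P \cup Q)$, where $P, Q \in \cD_\ell$ are such that $\conv(P \cup Q)$ is a deformed permutahedron. Each $\cD_\ell$ consists of deformed permutahedra, is closed under dilation and Minkowski sum, and is contained in~$\cD_{\ell+1}$.

\begin{corollary}
There is $\ell = O(\sqrt{\log n})$ such that every deformed permutahedron~$R$ in~$\R^n$, and in particular the simplex and every nestohedron, satisfies $R + Q = P$ for some $P, Q \in \cD_\ell$.
\end{corollary}

\begin{proof}
Write $\sigma_P$ for the support function of~$P$, and consider the network of Corollary~\ref{coro:main}. We show by induction that every linear combination of the functions of layer~$\ell$ has the form $\sigma_P - \sigma_Q$ with $P, Q \in \cD_\ell$. This is clear for~$\ell = 0$. These differences form a vector space, so it suffices to treat a single neuron of layer~$\ell+1$. By induction, it can be written as
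\[
\max(0, \sigma_P - \sigma_Q) = \sigma_{\conv(P \cup Q)} - \sigma_Q
\]
with $P, Q \in \cD_\ell$. As this neuron and~$\sigma_Q$ are conforming, $\conv(P \cup Q)$ is a deformed permutahedron, and thus belongs to~$\cD_{\ell+1}$. This completes the induction. At the last layer we get $\sigma_R = \sigma_P - \sigma_Q$, that is, $R + Q = P$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
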